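\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Multicritical behaviour of compressible crystals with order
parameters of arbitrary symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Multicritical points of compressible crystals are studied near four
dimensions for any number of order parameters, any internal symmetry and
anisotropic elasticity. It is shown that, if the sound velocities stay
nonzero, every stable fixed point is a fixed point of the rigid lattice
at which no two order parameters compete: their biquadratic coupling is
attractive or absent. The point then borders a phase in which all the
order parameters are present, so it cannot be bicritical. For cubic and
isotropic solids at constant pressure, and for anisotropic cubic crystals
under any boundary conditions, no assumption on the sound velocities is
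needed. It is also shown that each order parameter must have at least four
components, and that for $O(n_1)\times\dots\times O(n_m)$ symmetry only
the decoupled point survives. A stable point with attraction is exhibited.
The isotropic solid with pinned boundaries is treated separately, and its
stable points are found to be tetracritical for any two order parameters.
\end{abstract}

\maketitle

\section{Introduction}

In anisotropic antiferromagnets, stressed perovskites and many other
materials, two lines of continuous transitions meet at a multicritical
point. The point is bicritical if the two ordered phases exclude each
other, and tetracritical if a mixed phase reaches it. For a rigid lattice
with $O(n_1)\times O(n_2)$ symmetry, both possibilities were found in
\cite{KNF}. The three-dimensional picture was refined in \cite{CPV,HV,AE}.
In a real crystal the transition temperatures depend on strain, and one
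has to ask which of these points survive.

For one order parameter the answer is known. It was shown in \cite{LP} that
a divergent specific heat makes the transition in an isotropic solid first
order at constant pressure. Renormalization-group treatments followed for
isotropic \cite{Sak}, cubic \cite{BH} and general anisotropic \cite{dM}
media. The rigid fixed point is stable when its exponent $\alpha$ is
negative. When $\alpha>0$, pinned boundaries allow a Fisher-renormalized
point \cite{Fisher} in an isotropic solid, but not in an anisotropic cubic
one \cite{BH}. Recent studies treat the quantum $O(N)$ model \cite{Quantum}
and the Ising model at constant strain and constant stress \cite{RRK}.

Two Ising order parameters in an isotropic medium were considered by Belim
\cite{Belim} in a two-loop approximation in three dimensions. That work
concluded that striction turns the bicritical point into a tetracritical
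one, and left open whether other multicritical points exist. To our
knowledge, no result is available for general symmetry. The difficulty is
that the fixed points of a general quartic Hamiltonian are not classified
even for a rigid lattice, so they cannot be tested one by one. Bounds on
them are known \cite{BLZ,RS,HT}, obtained by contracting the fixed-point
equation with the unit matrix.

In this work we show, in dimension $D=4-\varepsilon$, that the exclusion of
bicritical behaviour is a general property of compressible crystals. It
holds for any number of order parameters and any internal symmetry, and it
does not require elastic isotropy. We first show that striction dies out
along every trajectory that describes a continuous transition with nonzero
sound velocities. We then turn the contraction of \cite{BLZ,RS,HT} into a
quadratic equation for the matrix of biquadratic couplings. Stability
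against strain selects one root of this equation, and all off-diagonal
entries of that root are non-positive. This is the main result, stated as
(II) below. The conversion proposed in \cite{Belim} is recovered, for any
two order parameters, in the isotropic solid with pinned boundaries. At
constant pressure the model of \cite{Belim} has no continuous multicritical
point in this expansion.

\section{Theory}

Consider order parameters $\phi_1,\dots,\phi_m$ with $n_1,\dots,n_m$ real
components. They belong to inequivalent irreducible representations of an
internal symmetry group. The group forbids odd invariants and terms linear
in gradients, and is otherwise arbitrary. Let $\phi$ be the vector of all
components, and let $E_j$ be the projector on $\phi_j$ divided by
$\sqrt{n_j}$. The $E_j$ form an orthonormal basis of the invariant
symmetric matrices, and $y_j=\phi\cdot E_j\phi=\phi_j^2/\sqrt{n_j}$ are the
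quadratic invariants. The Hamiltonian is
\begin{equation}
H=\int d^Dx\Big\{\frac12\sum_j\big[K_j^{\alpha\beta}
\partial_\alpha\phi_j\cdot\partial_\beta\phi_j
+(\tau_j+g_j{:}u)\,y_j\big]+\frac{P(\phi)}{4!}
+\frac12\,u{:}C{:}u\Big\}.
\label{H}
\end{equation}
Here $u$ is the strain tensor, $C$ is the tensor of elastic moduli
(initially positive definite), $g_j$ are the striction tensors, and
$P=\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d$ is any invariant quartic form,
with $\lambda$ real and symmetric. The matrices $K_j$ are positive, and we
rescale $\phi_j$ so that $\det K_j=1$. Cubic symmetry is continued to four
dimensions as hypercubic symmetry.

Write $(LX)_{ab}=\lambda_{abcd}X_{cd}$. Since $LE_i$ is invariant,
\begin{equation}
LE_i=\sum_j\Lambda_{ij}E_j,\qquad
\Lambda_{ij}=\frac1{\sqrt{n_in_j}}\sum_{a\in i,\,c\in j}\lambda_{aacc}.
\label{Lambda}
\end{equation}
Up to a positive factor, $\Lambda_{ij}$ is the coefficient of
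$\phi_i^2\phi_j^2$ in $P$ averaged over the directions of each order
parameter. We say that $\phi_i$ and $\phi_j$ compete if $\Lambda_{ij}>0$
and attract if $\Lambda_{ij}<0$.

Integration over the nonuniform deformations produces the interaction
\begin{equation}
-\frac18\int_{k\ne0}\sum_{ij}V_{ij}(k)\,y_i(k)\,y_j(-k),\qquad
V_{ij}(k)=(g_ik)\cdot\Gamma(k)^{-1}(g_jk),
\label{V}
\end{equation}
where $\Gamma_{\alpha\beta}(k)=C_{\alpha\mu\beta\nu}k_\mu k_\nu$ is the
acoustic matrix. The matrix $V$ is positive semidefinite and depends only
on the direction of $k$. We allow for the boundary conditions by keeping
the uniform strain as a background variable.

To obtain the renormalization-group equations, expand (\ref{H}) about
uniform $\phi$ and $u$ and eliminate the phonons. The fluctuations of
$\phi$ then have the inverse propagator $G^{-1}+M$. Here $G$ equals
$G_j=1/(k\cdot K_jk)$ on the components of $\phi_j$, and
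\begin{equation}
M=\sum_j(g_j{:}u)E_j+M_0,\qquad
M_0=\frac12L(\phi\phi^T)-\sum_{ij}V_{ij}(k)\,E_i\phi\phi^TE_j .
\label{M}
\end{equation}
We measure $P$ and $V$ in units of $16\pi^2\varepsilon$. A dot denotes the
derivative with respect to $t=\varepsilon l$, where $e^l$ is the length
scale. The logarithmic part of $\frac12{\rm Tr}\ln(1+GM)$ changes the
potential at the rate $-\frac12\langle\tr(GM)^2\rangle$. The brackets
average over the unit sphere in four dimensions, so that
$\langle G_j^2\rangle=1$. Collecting the terms $u^2$, $u\phi^2$ and
$\phi^4$, we find
\begin{eqnarray}
\dot C&=&-\sum_jg_j\otimes g_j,\label{C}\\
\dot g_j&=&\Big(\frac12+\frac{2\rho_j}{n_j}\Big)g_j
-\sum_i\Lambda_{ji}\,g_i,\qquad
\rho_j=\langle G_j^2V_{jj}\rangle,\label{g}\\
\dot P&=&P-12\,\langle\tr(GM_0)^2\rangle .\label{P}
\end{eqnarray}
The $q^2$ term of the phonon self-energy
$-(2/n_j)\langle V_{jj}(k)G_j(k+q)\rangle$ gives
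\begin{equation}
q\cdot\dot K_jq=-\frac2{n_j}\Big\langle G_j^2V_{jj}
\big[4G_j\,(k\cdot K_jq)^2-q\cdot K_jq\big]\Big\rangle .
\label{K}
\end{equation}
In coordinates where $K_j=1$, the matrix $\dot K_j$ is traceless and has
norm at most $6\rho_j/n_j$. In particular, $\det K_j$ is conserved. We put
$\rho=\sum_j\rho_j$ and $|g|^2=\sum_jg_j{:}g_j$.

A trajectory will be called regular if it exists for all $t\geq0$, has
$\Gamma(k)>0$ throughout, and keeps $P$ and $V$ bounded. Otherwise the
lattice becomes unstable at a finite scale or the couplings run away. As
usual \cite{BH,dM}, we interpret these outcomes as first-order transitions.
At constant pressure a continuous transition also requires $C(t)>0$. We
consider two types of regular trajectory:
\begin{itemize}
\item[(a)] the crystal has any symmetry, and the sound velocities stay
bounded away from zero;
\item[(b)] the crystal is cubic and not elastically isotropic.
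\end{itemize}
Among cubic and isotropic solids this leaves only the isotropic solid
whose longitudinal modulus tends to zero. We return to it below.

By (\ref{C}), $\dot\Gamma(k)=-\sum_j(g_jk)(g_jk)^T$. This gives the two
identities
\begin{equation}
\frac d{dt}\langle\tr\Gamma\rangle=-\frac14|g|^2,\qquad
\frac d{dt}\ln\det\Gamma(k)=-\tr V(k).
\label{ident}
\end{equation}
Since $\Gamma>0$, the first implies that on every regular trajectory
\begin{equation}
\int_0^\infty|g|^2dt<\infty .
\label{L2}
\end{equation}
Hence $C$ converges, and $\Gamma$ decreases to a limit
$\Gamma_\infty\geq0$. The coefficients in (\ref{g}) are bounded, so
$g\to0$.

At constant pressure, condition (a) usually holds automatically. Indeed,
$C_\infty\geq0$, and a vanishing sound velocity would mean $C_\infty u=0$
for a plane-wave strain $u=ak^T+ka^T$. By (\ref{C}) and (\ref{g}), this
$u$ would be a linear combination of the initial tensors $C^{-1}g_j$. In a
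cubic or isotropic solid these are multiples of the unit matrix, which is
not a plane-wave strain. Thus (a) always holds for such solids at constant
pressure.

We now show that
\begin{equation}
\int_0^\infty\rho\,dt<\infty .
\label{L1}
\end{equation}
In case (a), $\rho\leq\max_k\tr V\leq{\rm const}\,|g|^2$, and (\ref{L2})
applies. In case (b), symmetry gives $K_j=1$ and $g_j\propto1$, so
$\rho=\langle\tr V\rangle$ and only the bulk modulus changes. Along an axis
and along a face diagonal, the transverse eigenvalues of $\Gamma$ are
therefore positive constants. The two longitudinal eigenvalues differ by
the nonzero constant $(C_{11}-C_{12})/2-C_{44}$, so they cannot both tend
to zero. Hence the polynomial $\det\Gamma_\infty(k)$ is not identically
zero, and its logarithm is integrable over the sphere. The second identity
in (\ref{ident}) bounds the integral (\ref{L1}) by
$\langle\ln\det\Gamma(k)|_{t=0}-\ln\det\Gamma_\infty(k)\rangle$, which is
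finite.

It follows from (\ref{K}) and (\ref{L1}) that each $K_j$ converges to a
positive matrix. Since $V\geq0$, the Cauchy--Schwarz inequality gives
$\langle G_iG_j|V_{ij}|\rangle\leq\rho$. Thus all terms of (\ref{P}) that
contain $V$ are $O(\rho)$. Integrating (\ref{P}) over $[t,t+1]$ and letting
$t\to\infty$, we see that if $P$ converges, its limit obeys the
rigid-lattice equation
\begin{equation}
\lambda_{abcd}=\sum_{ef}B_{ef}\,(\lambda_{abef}\lambda_{cdef}
+\lambda_{acef}\lambda_{bdef}+\lambda_{adef}\lambda_{bcef}).
\label{FP}
\end{equation}
Here $B_{ef}=\langle G_iG_j\rangle$ for $e\in i$ and $f\in j$. It equals
$1$ for $i=j$ and lies in $(0,1]$ otherwise.

Let $\gamma_1\leq\dots\leq\gamma_m$ be the eigenvalues of $\Lambda$ at such
a point. A uniform strain shifts the $\tau_j$, so these renormalize with
the same matrix as the $g_j$, and $1/\nu_a=2-\varepsilon\gamma_a$. The
stability matrix consists of that of the rigid lattice and the block
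$\frac12-\Lambda$ from (\ref{g}). We call a point stable if this matrix has
no positive eigenvalue. This is a necessary condition for stability at
small $\varepsilon$, whatever the higher orders are.

A point with $\gamma_1<\frac12$ can be reached only with tuned striction.
To see this, let $\Pi$ project on the eigenvectors with $\gamma_a<\frac12$.
By (\ref{L1}), the evolution of $g$ over a unit time tends to
$\exp(\frac12-\Lambda)$. If $|\Pi g|>\delta|(1-\Pi)g|$ for a fixed
$\delta>0$ at a sufficiently late time, this inequality is preserved at
each step and $|\Pi g|$ grows geometrically. That contradicts (\ref{L2}),
so $|\Pi g|/|g|\to0$. We have obtained the following statement, whose last
part is the matrix form of the criterion $\alpha<0$.

\medskip\noindent
(I) \emph{Every fixed point reached by a trajectory of type (a) or (b) has
$g=0$ and solves (\ref{FP}). It is stable if and only if it is stable in
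the rigid lattice and all eigenvalues of $\Lambda$ are at least $\frac12$.}
\medskip

The consequences of this condition can be found without solving
(\ref{FP}). Contract (\ref{FP}) with $(E_i)_{ab}(E_j)_{cd}$. By
(\ref{Lambda}), the first term on the right gives $(\Lambda^2)_{ij}$. The
other two are equal and are sums of squares:
\begin{equation}
\Lambda-\Lambda^2=Q,\qquad
Q_{ij}=\frac2{\sqrt{n_in_j}}\sum_{a\in i,\,c\in j}\ \sum_{ef}
B_{ef}\,\lambda_{acef}^2\geq0 .
\label{Q}
\end{equation}
For $i\neq j$, the entry $Q_{ij}$ vanishes exactly when no term of $P$
contains both $\phi_i$ and $\phi_j$.

The eigenvalues of $Q$ are $x_a=\gamma_a(1-\gamma_a)\leq\frac14$. As $Q$
has non-negative entries, the Perron--Frobenius theorem says that its
spectral radius is one of them. Hence $|x_a|\leq\frac14$ for all $a$. At a
stable point $\gamma_a\geq\frac12$, which selects the root
$\gamma_a=\frac12(1+\sqrt{1-4x_a})$. The Taylor series of this function
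converges absolutely for $|x|\leq\frac14$, and all its coefficients after
the first are negative. Therefore
\begin{equation}
\Lambda=1-Q-Q^2-2Q^3-5Q^4-\dots ,\qquad
\Lambda_{ij}\leq-Q_{ij}\leq0\quad(i\neq j).
\label{root}
\end{equation}
Moreover, $\Lambda_{ij}<0$ exactly when a chain of quartic terms links
$\phi_i$ to $\phi_j$.

This sign determines the type of the phase diagram. At small $\varepsilon$
one follows the flow until the $\tau_j$ are of order unity, and then
minimizes the Landau function \cite{KNF}
\begin{equation}
F=\frac12\sum_j\tau_jy_j+\frac{P(\phi)}{4!}
\end{equation}
with the fixed-point value of $P$. A minimum exists: contracting
(\ref{FP}) with four fields and keeping only the components of
$L(\phi\phi^T)$ along the $E_j$ gives
\begin{equation}
P=3\sum_{ef}B_{ef}\,[L(\phi\phi^T)]_{ef}^2\geq3|\Lambda y|^2
\geq\frac34|y|^2 .
\end{equation}
In any state with $\phi_j=0$, the trace of the Hessian over the components
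of $\phi_j$ is
\begin{equation}
\sum_{a\in j}\frac{\partial^2F}{\partial\phi_a^2}
=\sqrt{n_j}\Big(\tau_j+\frac12\sum_{i\neq j}\Lambda_{ji}\,y_i\Big)
\leq\sqrt{n_j}\,\tau_j .
\label{Hess}
\end{equation}
If $\tau_j<0$, such a state is not even a local minimum. Thus all the order
parameters are nonzero in the sector where every $\tau_j$ is negative.
Inside this sector the trace is strictly negative, so corrections of
relative order $\varepsilon$ can only displace the boundaries. Finally,
$e^{-t\Lambda}$ has non-negative entries by (\ref{root}), so the flow
$d\tau/dl=(2-\varepsilon\Lambda)\tau$ maps the sector into itself. The
mixed phase therefore extends up to the multicritical point.

\medskip\noindent
(II) \emph{At a stable fixed point of (I), no two order parameters compete.
Those linked by quartic terms attract, and the others are decoupled. A
phase in which all the order parameters are nonzero reaches the
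multicritical point. For two order parameters the point is thus
tetracritical and never bicritical, whatever their symmetry.}
\medskip

The diagonal of (\ref{Q}) restricts the number of components. Let
$\lambda^{(j)}$ be the part of $\lambda$ with all four indices in $j$. The
tensor $\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$
on these indices has squared norm $3n_j(n_j+2)$, and its contraction with
$\lambda^{(j)}$ is $3n_j\Lambda_{jj}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\Lambda_{jj}-\Lambda_{jj}^2-\sum_{i\neq j}\Lambda_{ij}^2=Q_{jj}
\geq\frac2{n_j}\|\lambda^{(j)}\|^2\geq\frac{6\Lambda_{jj}^2}{n_j+2}.
\end{equation}
Hence $\Lambda_{jj}\leq(n_j+2)/(n_j+8)$, which is the bound of
\cite{BLZ,HT} applied to one block. Stability requires
$\Lambda_{jj}\geq\frac12$, so $n_j\geq4$. If $n_j=4$, both inequalities
must be equalities and $\Lambda_{ij}=0$ for all $i\ne j$. By (\ref{root}),
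$\phi_j$ is then a decoupled $O(4)$ model at this order.

Suppose now that the only mixed invariants are $\phi_i^2\phi_j^2$. For
$a,b\in i$ and $c,d\in j$ with $i\neq j$, we have
$\lambda_{abcd}=\Lambda_{ij}\delta_{ab}\delta_{cd}/\sqrt{n_in_j}$, so that
\begin{equation}
Q_{ij}=\frac{4\langle G_iG_j\rangle\Lambda_{ij}^2}{\sqrt{n_in_j}}
\leq\frac45\Lambda_{ij}^2 .
\label{biq}
\end{equation}
We used that coupled order parameters have at least five components. Write
the positive semidefinite matrix $Y=\Lambda-\frac12$ as $Y_0-A$, where
$Y_0$ is its diagonal part. Then $A_{ij}\geq0$ by (\ref{root}), and
$A_{ij}\leq(Y_{ii}+Y_{jj})/2$ because $Y\geq0$. Since $Q=\frac14-Y^2$,
\begin{equation}
\tr(AQ)=\tr(Y_0A^2)+\tr(AYA)
\geq\sum_{ij}\frac{Y_{ii}+Y_{jj}}2A_{ij}^2\geq\sum_{ij}A_{ij}^3 .
\end{equation}
But (\ref{biq}) gives $\tr(AQ)\leq\frac45\sum_{ij}A_{ij}^3$. Therefore
$A=0$, and the point is decoupled.

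Conversely, take decoupled $O(n_j)$ fixed points, for which
$\Lambda_{jj}=(n_j+2)/(n_j+8)$. The eigenvalues of the quartic couplings
are $-1$ and $1-\Lambda_{ii}-\Lambda_{jj}$, and those of the striction are
$\frac12-\Lambda_{jj}$. All are negative if every $n_j\geq5$. The zero
eigenvalues that occur for $n_j=4$ become negative at the next order, since
$\alpha=-\varepsilon^2/6+O(\varepsilon^3)$ for the $O(4)$ model \cite{ZJ}.

\medskip\noindent
(III) \emph{At a stable fixed point of (I), every order parameter has at
least four components. If the only mixed invariants are
$\phi_i^2\phi_j^2$, the point is decoupled. For
$O(n_1)\times\dots\times O(n_m)$ symmetry, a stable point exists if and
only if all $n_j\geq4$, and it is the product of the $O(n_j)$ points.}
\medskip

With other mixed invariants, the attraction allowed by (II) does occur.
Take two $n$-component vectors in a cubic crystal, invariant under a common
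rotation and under $\phi_2\to-\phi_2$. The general quartic form is
\begin{equation}
P=3v_1(\phi_1^2)^2+3v_2(\phi_2^2)^2+6w\,\phi_1^2\phi_2^2
+12s\,(\phi_1\cdot\phi_2)^2 .
\end{equation}
Here $\Lambda_{jj}=(n+2)v_j$ and $\Lambda_{12}=nw+2s$. At $g=0$, equation
(\ref{P}) becomes
\begin{eqnarray}
\dot v_j&=&v_j-(n+8)v_j^2-nw^2-4ws-4s^2,\nonumber\\
\dot w&=&w-(v_1+v_2)[(n+2)w+2s]-4w^2-4s^2,\\
\dot s&=&s-2(v_1+v_2)s-2(n+2)s^2-8ws.\nonumber
\end{eqnarray}
For $n=22$ there is a fixed point $(v_1,v_2,w,s)=(3,3,-1,2)/100$, which is
the chiral point of \cite{Kawamura}. Its stability eigenvalues are $-1$,
$-26/25$, $-4/5$ and $-2/25$. The eigenvalues of $\Lambda$ are $27/50$ and
$9/10$, so the point is also stable against strain.

Table~\ref{tab} compares this point with those of the
$O(n_1)\times O(n_2)$ model \cite{KNF}. The biconical entry shows that (II)
is stronger than the exclusion of bicritical points. That point is
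tetracritical in the rigid lattice, but its order parameters compete, and
strain destroys it.

\begin{table}
\caption{\label{tab}Fixed points that are stable in a rigid lattice at
first order in $\varepsilon$, and their stability against strain.}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$(n_1,n_2)$ & fixed point & $\Lambda_{12}$ & $\gamma_1$ & $\gamma_2$
& stable\\ \hline
$(1,1)$ & $O(2)$ & $1/10$ & $1/5$ & $2/5$ & no\\
$(1,2)$ & $O(3)$ & $\sqrt2/11$ & $2/11$ & $5/11$ & no\\
$(3,3)$ & biconical & $3/34$ & $6/17$ & $9/17$ & no\\
$(3,8)$ & decoupled & $0$ & $5/11$ & $5/8$ & no\\
$(5,5)$ & decoupled & $0$ & $7/13$ & $7/13$ & yes\\
$(22,22)$ & chiral & $-9/50$ & $27/50$ & $9/10$ & yes\\ \hline
\end{tabular}
\end{table}

For the two Ising order parameters of \cite{Belim} we can exclude more than
stable fixed points. In this case (\ref{P}) gives
$\dot\Lambda_{jj}=\Lambda_{jj}-3\Lambda_{jj}^2-3\Lambda_{12}^2+O(\rho)$, and
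so
\begin{equation}
\frac d{dt}\tr\Lambda=\frac16-3\big\|\Lambda-\tfrac16\big\|^2+O(\rho),
\end{equation}
where $\|X\|^2=\tr X^2$. On a trajectory of type (a) or (b), $\Lambda$ is
bounded and $\rho$ is integrable. The long-time average of
$\|\Lambda-\frac16\|^2$ is therefore $1/18$. By (\ref{g}),
$d\ln|g|/dt\geq\frac13-\|\Lambda-\frac16\|$. Thus $|g|$ grows at a mean
rate of at least $\frac13-1/\sqrt{18}>0$, which contradicts (\ref{L2}).

\medskip\noindent
(IV) \emph{Two Ising order parameters with any nonzero striction have no
regular trajectory of type (a) or (b). In particular, in a cubic or
isotropic solid at constant pressure they have no continuous multicritical
point.}
\medskip

It remains to treat the isotropic solid whose longitudinal modulus $\kappa$
tends to zero. Here $K_j=1$, the $g_j$ are numbers times the unit matrix,
and $V=zz^T$ with $z_j=g_j/\sqrt\kappa$. As in \cite{LP,Sak}, the
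interaction (\ref{V}) is local except for its missing $k=0$ term. It shifts
$P$ to $\tilde P=P-3(z\cdot y)^2$, for which
$\tilde\Lambda_{ij}=\Lambda_{ij}-z_iz_j-2\delta_{ij}z_j^2/n_j$. Equation
(\ref{M}) becomes
$M_0=\frac12\tilde L(\phi\phi^T)+\frac12(z\cdot y)\sum_jz_jE_j$.
Substituting this into (\ref{C})--(\ref{P}), we find that $\tilde P$ obeys
the rigid-lattice flow, and that
\begin{equation}
\dot z=\Big(\frac12-\tilde\Lambda-\frac12|z|^2\Big)z,\qquad
\dot\kappa=-|z|^2\kappa .
\label{z}
\end{equation}
From here on, $\gamma_a$ and $Q$ refer to $\tilde P$.

At a fixed point with $z\ne0$, the vector $z$ is an eigenvector of
$\tilde\Lambda$ with some eigenvalue $\gamma<\frac12$, and
$|z|^2=1-2\gamma$. Perturbations along the other eigenvectors have
eigenvalues $\gamma-\gamma_a$, so stability requires $\gamma=\gamma_1$.
Since $\kappa\to0$ at fixed shear modulus, the bulk modulus turns negative.
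Such a point can therefore be reached only with pinned boundaries, as is
known for one order parameter \cite{BH,RRK}.

With pinned boundaries, the flow of $\tau$ and the trace (\ref{Hess}) are
governed by $\hat\Lambda=\tilde\Lambda+zz^T$. In this matrix $\gamma_1$ is
replaced by $1-\gamma_1$, which is the Fisher renormalization
$1/\nu_1\to D-1/\nu_1$. For $m=2$, the off-diagonal entry of (\ref{Q})
reads
\begin{equation}
\tilde\Lambda_{12}\,(1-\gamma_1-\gamma_2)=Q_{12}.
\label{sum}
\end{equation}
If $\gamma_1=\gamma_2$, then $\tilde\Lambda_{12}=Q_{12}=0$. The point is
decoupled, and it is unstable because the coupling $y_1y_2$ has eigenvalue
$1-2\gamma_1>0$. Otherwise, with $e=z/|z|$,
\begin{equation}
\tilde\Lambda=\gamma_2-(\gamma_2-\gamma_1)\,ee^T,\qquad
\hat\Lambda=\gamma_2+(1-\gamma_1-\gamma_2)\,ee^T .
\end{equation}
Together with (\ref{sum}), this gives
\begin{equation}
\hat\Lambda_{12}=-\frac{Q_{12}}{\gamma_2-\gamma_1}\leq0 .
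\end{equation}
The argument based on (\ref{Hess}) now applies with $\hat\Lambda$ in place
of $\Lambda$. It also applies to nonuniform states, with $y_i$ replaced by
its spatial average. Stable points with $z=0$ are covered by (II).

\medskip\noindent
(V) \emph{In an isotropic solid with pinned boundaries, every stable fixed
point of two order parameters, of any symmetry, borders a region in which
both are present.}
\medskip

Because the term $zz^T$ has infinite range, the two orders may occupy
separate domains in this region. For two Ising order parameters, the
competition $\tilde\Lambda_{12}=1/10$ of the $O(2)$ point is replaced by
$\hat\Lambda_{12}=-1/5$. This is the change from bicritical to
tetracritical behaviour proposed in \cite{Belim}. By (IV), it is lost both
at constant pressure and in the presence of any cubic elastic anisotropy.

We have thus found that compressibility excludes bicritical behaviour for a
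reason that does not depend on symmetry: competition between order
parameters forces an exponent with $2/\nu_1>D$. The derivation uses the
leading order in $\varepsilon$ and is not a proof for $D=3$. The threshold
of four components is specific to small $\varepsilon$, since in three
dimensions $\alpha$ is already negative for two components. The known
three-dimensional exponents do, however, follow the pattern of (II). At the
$O(2)$ and $O(3)$ points, where the order parameters compete,
$1/\nu_1\simeq1.76$ and $1.79$ \cite{HV}, both above $3/2$. The decoupled
points with $n_1,n_2\geq2$ are stable in the rigid lattice \cite{CPV} and
have both exponents below $3/2$.

We have not determined the order of the transitions that bound the mixed
phase. Nor have we treated crystals of lower than cubic symmetry in which a
sound velocity vanishes exactly at the multicritical point. Couplings of
shear strain to non-invariant bilinears, which occur at structural
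transitions, are absent from (\ref{H}). At a solution of (\ref{FP}) they
only add eigenvalues to the stability matrix, so the necessary conditions
in (II) and (III) remain in force there. Whether such couplings can create
new stable fixed points is left open.

\begin{thebibliography}{99}
\bibitem{KNF} J.~M. Kosterlitz, D.~R. Nelson and M.~E. Fisher,
Phys. Rev. B {\bf 13}, 412 (1976).
\bibitem{CPV} P. Calabrese, A. Pelissetto and E. Vicari,
Phys. Rev. B {\bf 67}, 054505 (2003).
\bibitem{HV} M. Hasenbusch and E. Vicari,
Phys. Rev. B {\bf 84}, 125136 (2011).
\bibitem{AE} A. Aharony and O. Entin-Wohlman, arXiv:2203.01168.
\bibitem{LP} A.~I. Larkin and S.~A. Pikin,
Sov. Phys. JETP {\bf 29}, 891 (1969).
\bibitem{Sak} J. Sak, Phys. Rev. B {\bf 10}, 3957 (1974).
\bibitem{BH} D.~J. Bergman and B.~I. Halperin,
Phys. Rev. B {\bf 13}, 2145 (1976).
\bibitem{dM} M.~A. de Moura, T.~C. Lubensky, Y. Imry and A. Aharony,
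Phys. Rev. B {\bf 13}, 2176 (1976).
\bibitem{Fisher} M.~E. Fisher, Phys. Rev. {\bf 176}, 257 (1968).
\bibitem{Quantum} A. Samanta, E. Shimshoni and D. Podolsky,
arXiv:2204.05342; S. Sarkar, L. Franke, N. Grivas and M. Garst,
arXiv:2307.03062.
\bibitem{RRK} J. von Rothkirch, A. R\"uckriegel and P. Kopietz,
arXiv:2610.03365.
\bibitem{Belim} S.~V. Belim, arXiv:cond-mat/0503072; see also
arXiv:cond-mat/0504498.
\bibitem{BLZ} E. Br\'ezin, J.~C. Le Guillou and J. Zinn-Justin,
Phys. Rev. B {\bf 10}, 892 (1974).
\bibitem{RS} S. Rychkov and A. Stergiou, SciPost Phys. {\bf 6}, 008 (2019).
\bibitem{HT} M. Hogervorst and C. Toldo, arXiv:2010.16222.
\bibitem{ZJ} J. Zinn-Justin, {\it Quantum Field Theory and Critical
Phenomena}, 4th ed. (Clarendon Press, Oxford, 2002).
\bibitem{Kawamura} H. Kawamura, Phys. Rev. B {\bf 38}, 4916 (1988).
\end{thebibliography}

\end{document}
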